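\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\treg}{\lt_{\mathrm{reg}}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Double poles, double cosets and quantum Weyl groups]
{Double poles, double cosets and\\ quantum Weyl groups}
\author{Claude}
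\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the theory of Jimbo, Miwa and Ueno \cite{JMU} the leading coefficient of a
connection at an irregular pole is a deformation parameter, and moving it
around a loop transforms the Stokes data. Twenty-five years ago Boalch
\cite{B02} extended this to principal $G$-bundles and found that, for a single
pole of order two, the resulting transformations were already known from
quantum groups.

To state his result, let $G$ be a connected complex simple group with Cartan
subalgebra $\lt$ and Weyl group $W$. Let $\M$ be the moduli space of framed
connections on $G$-bundles over the unit disc having a double pole at the
origin, with leading coefficient in the regular set $\treg$. It fibres over
$\treg$, Stokes data identify the fibres with the dual Poisson Lie group $G^*$,
and keeping these data constant defines a flat connection. Twisting by Tits'
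extension of $W$ gives a flat bundle $\M'\to\treg/W$. On the other side,
De~Concini, Kac and Procesi \cite{DKP} obtained a braid group action on $G^*$
as the classical limit of the quantum Weyl group action.

\begin{plainthm}[Boalch]
The braid group $B_\g=\pi_1(\treg/W)$ acts on $G^*$, through the holonomy of
$\M'$, by the De~Concini--Kac--Procesi action.
\end{plainthm}

Our aim is a short and elementary proof, which includes the construction of the
flat bundle and the identification of its fibres with $G^*$.

That identification is where most of the difficulty lies. In \cite{B02} it
starts from a formal normal form, which is summed either by multisummation or
by a nonlinear asymptotic existence theorem. Connections with prescribed Stokes
data are then built by induction on the Stokes factors, with a
$\overline\partial$-problem at each step. The later and more general treatments
in \cite[Appendix A]{B14}, \cite{HS} and \cite{HJ} rest on the
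Malgrange--Sibuya theory, adapted to $G$ or transferred from $GL_n$ by Tannaka
duality. Bridgeland and Toledano Laredo \cite{BTL} avoid formal series by using
the Fourier--Laplace transform and Tannaka duality, but they treat special
connections on the Riemann sphere and solve the inverse problem only for small
Stokes data. The braid action on $G^*$ has also been described through local
systems with flags by Goncharov and Shen \cite{GS,Shen}.

The proof below has three steps, and quotes no result about irregular
singularities.

1) We solve for the \emph{logarithm} of the normalising gauge transformation.
Its equation lives in $\g$, so only roots occur, and one contraction on a
half-plane solves it. The solution is $G$-valued by construction.

2) Arbitrary Stokes data define a jump function on a line, which becomes small
once it is cut off. One application of the inverse function theorem factorises
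it and produces the connection.

3) The group $G^*$ meets each orbit of a two-sided action of $U_+\times U_-$ at
most once. Changing the direction in which Stokes data are measured is the
projection to $G^*$ along these orbits, and a De~Concini--Kac--Procesi generator
is a conjugation followed by the same projection. This gives both flatness and
the theorem, without computing the holonomy in coordinates.

The tools are classical. Step 1 combines Magnus' equation \cite{Mag} with
Levinson's choice of integration paths \cite{Lev}. Step 2 follows Birkhoff's
approach to the inverse problem \cite{Bir}, using the easy case, near the
identity, of the factorisation in the Wiener algebra studied by Gohberg and
Krein \cite{GK}. We normalise solutions by a limit as in \cite{BTL}, and compare
them by the big cell argument of \cite[Appendix A]{B02}. The description of a
point of $G^*$ by two ratios of solutions comes from \cite[\S4]{B01}. The
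explicit formulae in \cite[\S3]{B02} already have a two-sided shape; the point
of Step 3 is that this shape determines them. Poles of higher order, which
\cite{B02} also classifies, play no part in the theorem and are not considered.

Section \ref{sn: stokes} sets up the classification of connections, and Section
\ref{sn: braids} carries out Step 3. The analysis, including Steps 1 and 2, is
in Appendix \ref{apx}.

\section{Stokes Multipliers at a Double Pole}\label{sn: stokes}

Throughout, $G$ may be any connected complex reductive group. Let $T$ be a
maximal torus with Lie algebra $\lt$, roots $\R$, root spaces $\g_\al$ and root
groups $U_\al$. A system of positive roots determines opposite Borel subgroups
$B_\pm=TU_\pm$. Recall that $\exp:\lu_\pm\to U_\pm$ is an isomorphism of
varieties, and that multiplication maps $U_\mp\times T\times U_\pm$
isomorphically onto an open subset of $G$, a \emph{big cell}
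\cite[\S14]{Bor}.

Fix $A_0\in\treg$. Consider a principal $G$-bundle over the unit disc, with a
point of the fibre over $0$ (the framing) and a meromorphic connection whose
only pole is at $0$. We require that, in a local trivialisation through the
framing, the horizontal sections are the solutions of an equation
\begin{equation}\label{eq: ode}
d\Phi\,\Phi^{-1}=\Bigl(\frac{A_0}{z^2}+\frac{A_1}{z}+A_2+\cdots\Bigr)dz .
\end{equation}
Let $\M(A_0)$ be the set of isomorphism classes of these objects. Flat bundles
on a small punctured disc, and isomorphisms between them, extend uniquely to
the punctured unit disc. So $\M(A_0)$ is also the set of \emph{germs}
\eqref{eq: ode}, modulo germs of holomorphic gauge transformations $g$ with
$g(0)=1$.

Solutions will be $G$-valued and defined on the universal cover of a punctured
disc, where $\arg z$ is a real number. The ratio $\Phi_1^{-1}\Phi_2$ of two
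solutions is constant. For $\La\in\lt$ put $E_\La=z^\La e^{-A_0/z}$.

Call $\theta\in\IR$ \emph{admissible} if it is not an anti-Stokes direction,
that is, if $e^{-i\theta}\al(A_0)\notin\IR$ for all roots $\al$. Then
$$\R(\theta)=\{\al\in\R \mid \im(e^{-i\theta}\al(A_0))>0\}$$
is a system of positive roots. Write $U(\theta)$ for its unipotent group. The
opposite group is $U(\theta\pm\pi)$.

\begin{defn}\label{def: can}
A solution $\Phi$ is \emph{canonical for $\theta$}, with \emph{exponent}
$\La\in\lt$, if for some $R$ we have $\Phi E_\La^{-1}\to1$ as $z\to0$ in the
disc
$$D_R(\theta)=\{z \mid |\arg z-\theta|<\pi/2,\ \re(e^{i\theta}/z)>R\}.$$
\end{defn}

\begin{thm}\label{thm: can}
For each admissible $\theta$ there is exactly one canonical solution
$\Phi_\theta$. Its exponent $\La$ is unique and independent of $\theta$. For
admissible $\theta\le\theta'\le\theta+\pi$,
\begin{equation}\label{eq: ratio}
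\Phi_{\theta'}^{-1}\Phi_\theta\in U(\theta)\cap U(\theta'-\pi).
\end{equation}
\end{thm}

The proof is in the appendix. If all of $[\theta,\theta']$ is admissible, the
two groups in \eqref{eq: ratio} are opposite, so $\Phi_\theta=\Phi_{\theta'}$.
Using the discs $D_R(\theta\pm\epsilon)$, it follows that
\begin{equation}\label{eq: closed}
\Phi_\theta E_\La^{-1}\to1\quad\text{as $z\to0$ with }
|\arg z-\theta|\le\pi/2 .
\end{equation}
Put $t=e^{\pi i\La}$. By uniqueness,
$\Phi_\theta(e^{2\pi i}z)=\Phi_{\theta-2\pi}(z)\,t^2$.

Now fix an admissible $\theta$, and let $U_+=U(\theta)$ and
$U_-=U(\theta-\pi)$. The \emph{Stokes multipliers} are
$$S_+=\Phi_{\theta-\pi}^{-1}\Phi_{\theta-2\pi}\in U_+,\qquad
S_-=\Phi_\theta^{-1}\Phi_{\theta-\pi}\in U_- .$$
The dual group for the positive system $\R(\theta)$ is
$$G^*(\theta)=\{(t^{-1}u_-^{-1},\,tu_+,\,\La) \mid u_\pm\in U_\pm,\
\La\in\lt,\ t=e^{\pi i\La}\}\subset B_-\times B_+\times\lt .$$
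Giving $(S_+,S_-,\La)$ is equivalent to giving the point
$$b_\theta=(b_-,b_+,\La)=(t^{-1}S_-^{-1},\ t^{-1}S_+t^2,\ \La)\in G^*(\theta).$$
In terms of the solution $\Psi_\theta=\Phi_{\theta-\pi}\,t$, this says
\begin{equation}\label{eq: b}
\Phi_\theta(z)=\Psi_\theta(z)\,b_-,\qquad
\Phi_\theta(e^{2\pi i}z)=\Psi_\theta(z)\,b_+ .
\end{equation}
A gauge transformation $g$ with $g(0)=1$ replaces each $\Phi_\theta$ by
$g\Phi_\theta$, so $b_\theta$ depends only on the isomorphism class.

\begin{thm}\label{thm: RH}
The map $b_\theta:\M(A_0)\to G^*(\theta)$ is a bijection.
\end{thm}

\begin{proof}
Suppose two equations have the same $b_\theta$, and mark the solutions of the
second with a tilde. By \eqref{eq: b}, the gauge transformation
$$g=\widetilde\Phi_\theta\Phi_\theta^{-1}
=\widetilde\Phi_{\theta-\pi}\Phi_{\theta-\pi}^{-1}$$
between them is single-valued. By \eqref{eq: closed} it tends to $1$ on two
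closed half-planes which together surround $0$. Hence it is holomorphic at $0$,
with $g(0)=1$. This proves injectivity. Surjectivity is proved in the appendix.
\end{proof}

\begin{rmk}
These are the Stokes data of \cite{B02}. The canonical solutions there are by
definition of the form $FE_\La$, with $F$ asymptotic to a series $1+O(z)$ on a
sector of opening greater than $\pi$. Any such solution satisfies Definition
\ref{def: can}, so equals ours by uniqueness. The angle $\theta$ is the argument
of the base point $\widetilde p$ of \cite{B02}, and the passage from $S_\pm$ to
$b_\pm$ is the same.
\end{rmk}

\section{Isomonodromy and the Braid Group}\label{sn: braids}

For $c=(c_-,c_+,\La)\in G\times G\times\lt$, $x,y\in G$ and $n\in N(T)$, write
$$xcy=(xc_-y,\ xc_+y,\ \La),\qquad
n\cdot c=(nc_-n^{-1},\ nc_+n^{-1},\ \Ad_n\La).$$

\begin{lem}\label{lem: slice}
Let $U_\pm$ and $G^*$ belong to any positive system. The set $U_+\,c\,U_-$
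contains at most one point of $G^*$. This point, denoted $\rho(c)$ when it
exists, depends holomorphically on $c$.
\end{lem}

\begin{proof}
Suppose $c=xby$ with $x\in U_+$, $b\in G^*$ and $y\in U_-$. Then
$c_-=x(b_-y)$ with $b_-y\in B_-$, and $c_+=(xb_+)y$ with $xb_+\in B_+$. So, in
the big cell $U_+TU_-$, $x$ is the first factor of $c_-$ and $y$ is the last
factor of $c_+$.
\end{proof}

\noindent{\bf The flat bundle $\M\to\treg$.}\ \
Let $\M$ be the union of the sets $\M(A_0)$. By Theorem \ref{thm: RH},
$b_\theta$ trivialises $\M$ over each component of the open set of those $A_0$
for which $\theta$ is admissible. Write $\rho_\theta$ for the map of Lemma
\ref{lem: slice} belonging to $\R(\theta)$.

\begin{prop}\label{prop: flat}
For admissible $\theta\le\theta'\le\theta+\pi$,
\begin{equation}\label{eq: change}
b_{\theta'}=\rho_{\theta'}(b_\theta).
\end{equation}
The trivialisations $b_\theta$ make $\M\to\treg$ a holomorphic fibre bundle
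with a flat connection, whose horizontal sections are those with $b_\theta$
locally constant. The action of $N(T)$ by constant gauge transformations
preserves this connection.
\end{prop}

\begin{proof}
By \eqref{eq: b} we have $b_{\theta'}=x\,b_\theta\,y$, where
$x=\Psi_{\theta'}^{-1}\Psi_\theta$ and $y=\Phi_\theta^{-1}\Phi_{\theta'}$. By
\eqref{eq: ratio}, $x\in t^{-1}U(\theta'-2\pi)\,t=U(\theta')$ and
$y\in U(\theta'-\pi)$. This proves \eqref{eq: change}.

The transition map \eqref{eq: change} is a holomorphic bijection, hence
biholomorphic. It depends only on $\R(\theta)$ and $\R(\theta')$, which are
locally constant in $A_0$. Every transition map is locally a composite of such
maps or of their inverses, so we obtain a flat bundle. Finally, $n\in N(T)$
replaces $A_0$ by $\Ad_nA_0$ and $\Phi_\theta$ by $n\Phi_\theta n^{-1}$. So it
acts by $b_\theta\mapsto n\cdot b_\theta$, a formula which does not involve
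$A_0$.
\end{proof}

This flat connection is the \emph{isomonodromy connection}.

\medskip
\noindent{\bf The flat bundle $\M'\to\treg/W$.}\ \
Choose $A_0^*\in\treg$ on which all roots are real, and put $\theta_0=3\pi/2$.
At $A_0^*$ the system $\R(\theta_0)$ is $\R_+=\{\al\mid\al(A_0^*)>0\}$. From now
on $U_\pm$, $G^*$ and $\rho$ refer to $\R_+$. Let $\al_j$ be the simple roots,
$s_j$ the simple reflections and $e_j,f_j$ Chevalley generators.

Let $\gamma_j$ be the path which follows the segment from $A_0^*$ to
$s_jA_0^*$, but avoids its midpoint by a small positive semicircle in the
complex line containing the segment. By Brieskorn \cite{Bri}, the resulting
loops generate $B_\g=\pi_1(\treg/W)$, with the braid relations as defining
relations. By Tits \cite{Tits}, the elements
$$n_j=\exp(f_j)\exp(-e_j)\exp(f_j)\in N(T)$$
lift the $s_j$, satisfy the braid relations and generate a finite group
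$\Gamma$. So there is a pointed Galois cover of $\treg/W$ with group $\Gamma$,
mapping equivariantly to $\treg$, in which the lift of $\gamma_j$ joins the base
point to its image under $n_j$.

By definition $\M'$ is the pullback of $\M$ to this cover, divided by $\Gamma$.
It is a flat bundle by Proposition \ref{prop: flat}, and $b_{\theta_0}$
identifies its base fibre with $G^*$. Thus the holonomy around $\gamma_j$ takes
$b$ to $c$ precisely when parallel transport in $\M$ along $\gamma_j$ takes the
point with $b_{\theta_0}=b$ to the point with $b_{\theta_0}=n_j\cdot c$.

\medskip
\noindent{\bf The De~Concini--Kac--Procesi action.}\ \
Given $c=(t^{-1}u_-^{-1},tu_+,\La)\in G^*$, split off the simple root
components by writing
$$u_+=v_+x^{-1},\qquad u_-=v_-y,$$
with $x\in U_{\al_j}$, $y\in U_{-\al_j}$ and
$v_\pm\in U_\pm\cap n_j^{-1}U_\pm n_j$. The generator $T_j$ of
\cite[\S7.5]{DKP} is
\begin{equation}\label{eq: DKP}
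T_j(c)=\bigl(n_j\,t^{-1}v_-^{-1}x\,n_j^{-1},\ \
n_j\,t^{-1}y\,t^2v_+\,n_j^{-1},\ \ s_j\La\bigr)\in G^* .
\end{equation}
This equals $n_j\cdot\bigl((t^{-1}yt)\,c\,x\bigr)$. Since conjugation by $n_j$
exchanges $U_{\al_j}$ and $U_{-\al_j}$, it lies in $U_+(n_j\cdot c)U_-$.
Therefore
\begin{equation}\label{eq: T}
T_j(c)=\rho(n_j\cdot c).
\end{equation}

As in \cite{B02}, we identify the $j$th generator of the abstract braid group
with the loop $\gamma_j^{-1}$. The theorem of the introduction then reads as
follows.

\begin{thm}\label{thm: main}
For each $j$, the holonomy of $\M'$ around $\gamma_j^{-1}$ is $T_j$.
\end{thm}

\begin{proof}
Along $\gamma_j$ the argument of $\al_j(A_0)$ moves monotonically from $0$ to
$\pi$. Cut the path into two halves at the point where it equals $\pi/2$. Any
other $\beta\in\R_+$ is positive at both ends of the segment, because $s_j$
permutes $\R_+\setminus\{\al_j\}$. Hence $\re\beta(A_0)>0$ all along
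$\gamma_j$. It follows that, for small $\epsilon>0$, the direction
$\theta_0+\epsilon$ is admissible on the first half and $\theta_0-\epsilon$ is
admissible on the second. At the two endpoints all roots are real, so both
directions give the same data as $\theta_0$ there.

Suppose the holonomy around $\gamma_j$ takes $b$ to $c$, and consider the
corresponding horizontal lift of $\gamma_j$ to $\M$. On its first half
$\R(\theta_0+\epsilon)=\R_+$ and $b_{\theta_0+\epsilon}=b$. On its second half
$b_{\theta_0-\epsilon}=n_j\cdot c$. Where the halves meet, \eqref{eq: change}
and \eqref{eq: T} give
\[b=\rho(n_j\cdot c)=T_j(c).\qedhere\]
\end{proof}

\begin{rmk}
The dual group in \cite{DKP} omits the component $\La$. The first two entries
of \eqref{eq: DKP} involve $\La$ only through $t$, so the theorem descends to
that quotient. The proof is also unchanged if every $n_j$ is replaced by
$n_j^{-1}$, which is the other convention discussed in \cite{B02}.
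\end{rmk}

\appendix
\section{Proofs for Section \ref{sn: stokes}}\label{apx}

View $G$ as a matrix group, and fix a norm on $\g$ with $|[X,Y]|\le|X||Y|$.
Given an admissible $\theta$, put
$$w=ie^{i\theta}/z,\qquad a=-ie^{-i\theta}A_0,$$
and let a dot denote $d/dw$. Then $D_R(\theta)$ is the half-plane $\im w>R$, and
$\R(\theta)$ is the set of roots with $\re\al(a)>0$. Equation \eqref{eq: ode}
and the equation of $E_\La$ become
$$\dot\Phi\,\Phi^{-1}=-a-\frac{A_1}{w}+O(w^{-2}),\qquad
\dot E_\La E_\La^{-1}=-a-\frac{\La}{w}.$$
We will use repeatedly that
\begin{equation}\label{eq: Ad}
\Ad_{E_\La}\text{ multiplies $\g_\al$ by }z^{\al(\La)}e^{-\al(a)w}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: can}]
{\bf Existence.}
Let $\La$ be the $\lt$-component of $A_1$. As $a$ is regular, there is
$H\in\g$ with $[a,H]=A_1-\La$. The gauge transformation $\exp(H/w)$ tends to
$1$ at infinity, and after applying it we may assume that
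$$\dot\Phi\,\Phi^{-1}=-a-\La/w+r(w),\qquad r=O(w^{-2}).$$
We look for a solution $\Phi=e^XE_\La$ with $X$ a $\g$-valued function. The
formula for the derivative of the exponential map gives
$$\dot\Phi\,\Phi^{-1}=-a-\La/w+
\frac{e^{\ad X}-1}{\ad X}\bigl(\dot X+[a+\La/w,X]\bigr).$$
So, for $|X|\le1$, the equation to be solved is
\begin{equation}\label{eq: magnus}
\dot X+[a,X]=f(X),\qquad\text{where}\quad
f(X)=\frac{\ad X}{e^{\ad X}-1}\,r-\frac{[\La,X]}{w}.
\end{equation}

First we invert the left-hand side. Let $R\ge1$, and let $h$ be a holomorphic
$\g$-valued function on $\im w>R$, with components $h_\al\in\g_\al$ and
$h_0\in\lt$, such that
\begin{equation}\label{eq: bounds}
|h(w)|\le m/|w|,\qquad |h_0(w)|\le m/|w|^2 .
\end{equation}
For $\al\in\R\cup\{0\}$ set
$$(Ih)_\al(w)=-\int_{L_\al}e^{\al(a)s}\,h_\al(w+s)\,ds,$$
where $L_\al$ is the ray from $0$ to $-\infty$ if $\re\al(a)>0$, to $+\infty$ if
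$\re\al(a)<0$, and to $i\infty$ if $\al=0$. On the real rays the kernel decays
exponentially and $|w|\le(1+|s|)\,|w+s|$. On the imaginary ray
$|w+s|^2\ge|w|^2+|s|^2$. Hence $Ih$ is holomorphic and
$$|Ih(w)|\le\kappa\,m/|w|,$$
with $\kappa$ independent of $R$ and $h$. Integration by parts shows that
$X=Ih$ solves $\dot X+[a,X]=h$.

Now let $X,Y$ lie in the closed unit ball of the Banach space of bounded
holomorphic $\g$-valued functions on $\im w>R$. The function $x/(e^x-1)$ is
holomorphic for $|x|<2\pi$, we have $r=O(w^{-2})$, and $[\La,X]$ has no
$\lt$-component. So $f(X)$ satisfies \eqref{eq: bounds} with $m=\kappa'$, and
$f(X)-f(Y)$ satisfies it with $m=\kappa'\sup|X-Y|$, where one constant
$\kappa'$ serves for all large $R$. For large $R>\kappa\kappa'$ the map
$X\mapsto If(X)$ is therefore a contraction of the ball. Its fixed point solves
\eqref{eq: magnus} and is $O(1/w)$, so $e^XE_\La$ is canonical.

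\smallskip
{\bf Comparison and uniqueness.}
Let $\Phi,\Phi'$ be canonical for admissible directions
$\theta\le\theta'<\theta+\pi$, with exponents $\La,\La'$, and put
$C=(\Phi')^{-1}\Phi$. Then $E_{\La'}CE_\La^{-1}\to1$ in the intersection of the
two discs. This intersection contains a curve tending to $0$ along which
$\arg z\to\theta+\pi/2$, that is, $\arg w\to0$.

The big cell is a neighbourhood of $1$ which is stable under left and right
multiplication by $T$. So $C=u_-\tau u_+$ with $u_-\in U(\theta-\pi)$,
$\tau\in T$ and $u_+\in U(\theta)$, and each factor of
$$E_{\La'}CE_\La^{-1}=\bigl(E_{\La'}u_-E_{\La'}^{-1}\bigr)
\bigl(\tau z^{\La'-\La}\bigr)\bigl(E_\La u_+E_\La^{-1}\bigr)$$
tends to $1$ along the curve. By \eqref{eq: Ad}, any nonzero component of
$\Ad_{E_{\La'}}\log u_-$ would be unbounded there, so $u_-=1$. Since
$\exp:\lt\to T$ is a covering, $(\La'-\La)\log z$ converges along the curve,
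which forces $\La'=\La$ and then $\tau=1$. Thus $C\in U(\theta)$.

The intersection also contains a curve along which $\arg z\to\theta'-\pi/2$, and
the same argument with $\theta'-\pi$ in place of $\theta$ gives
$C\in U(\theta'-\pi)$. This proves \eqref{eq: ratio} for
$\theta'<\theta+\pi$, and shows that all the exponents agree. Taking
$\theta'=\theta$ gives uniqueness. Taking $\theta'$ close to $\theta$ shows that
$\Phi_\theta$ is locally constant in $\theta$, so the case $\theta'=\theta+\pi$
follows by decreasing $\theta'$ slightly.
\end{proof}

For surjectivity we need to factorise small jumps. Let $\cW$ be the space of
functions on $\IR$ of the form
$$X(w)=\int_\IR e^{i\xi w}\,\widehat X(\xi)\,d\xi,\qquad
\widehat X\in L^1(\IR,\g),$$
with the norm $\|\widehat X\|_{L^1}$. The pointwise bracket corresponds to
convolution, so $\cW$ is a Banach Lie algebra.

\begin{lem}\label{lem: factor}
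If $J\in\cW$ is small enough, then $e^J=F_+^{-1}F_-$ on $\IR$, where
$F_\pm:\{\pm\im w\ge0\}\to G$ are continuous, holomorphic in the interior, and
tend to $1$ as $w\to\infty$.
\end{lem}

\begin{proof}
We have $\cW=\cW_+\oplus\cW_-$, where $\cW_\pm$ consists of those $X$ with
$\widehat X$ supported in $\pm\xi\ge0$. The defining integral extends
$X\in\cW_\pm$ continuously to $\pm\im w\ge0$, and holomorphically to the
interior. The extension tends to $0$ at infinity, as one sees by approximating
$\widehat X$ by step functions.

The Campbell--Hausdorff series converges near $0$ in any Banach Lie algebra
\cite[Ch.~II, \S7]{Bou}. So $(X_+,X_-)\mapsto\log(e^{-X_+}e^{X_-})$ is an
analytic map from a neighbourhood of $0$ in $\cW_+\oplus\cW_-$ to $\cW$. Its
derivative at $0$ is the isomorphism $(X_+,X_-)\mapsto X_--X_+$. By the inverse
function theorem its image contains every small $J$, and we take
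$F_\pm=e^{X_\pm}$.
\end{proof}

\begin{proof}[Proof of surjectivity in Theorem \ref{thm: RH}]
Let $S_+\in U(\theta)$, $S_-\in U(\theta-\pi)$ and $\La\in\lt$ be given. Let
$\Sigma_0,\Sigma_1,\Sigma_2$ be the closed sectors of opening $\pi$ bisected by
$\theta$, $\theta-\pi$, $\theta-2\pi$. In the coordinate $w$, the sectors
$\Sigma_0$ and $\Sigma_2$ are copies of the upper half-plane. The sector
$\Sigma_1$ is the lower half-plane, and it meets $\Sigma_0$ along $w<0$ and
$\Sigma_2$ along $w>0$. Using the branch of $E_\La$ on $\Sigma_1$, define
$$J(w)=\begin{cases}
\Ad_{E_\La}\log S_-&\text{for }w<0,\\
\Ad_{E_\La}\log S_+^{-1}&\text{for }w>0.
\end{cases}$$
By \eqref{eq: Ad}, $J$ continues analytically off each half-line, and it decays
exponentially, with its derivatives, as $w\to\infty$ in the strip
$|\im w|\le1$.

Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
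$[0,\infty)$, and put $J_R=\chi(|w|-R)\,J$ on $\IR$. Then
$$(1+\xi^2)\,|\widehat{J_R}(\xi)|\le\|J_R\|_{L^1}+\|\ddot J_R\|_{L^1}\to0
\qquad\text{as }R\to\infty,$$
so $J_R\to0$ in $\cW$. For large $R$, Lemma \ref{lem: factor} therefore gives
$F_\pm$ with
\begin{equation}\label{eq: jump}
F_-=F_+e^J\qquad\text{for real $w$ with }|w|>R.
\end{equation}
For $|w|>R$ define
$$\Phi=\begin{cases}
F_+E_\La S_-&\text{on }\Sigma_0,\\
F_-E_\La&\text{on }\Sigma_1,\\
F_+E_\La S_+^{-1}&\text{on }\Sigma_2.
\end{cases}$$
By \eqref{eq: jump} the pieces agree on the common edges, so $\Phi$ is
holomorphic by Morera's theorem. As functions of $w$, the first and last pieces
differ by a constant right factor. Hence $\dot\Phi\,\Phi^{-1}$ is single-valued
and holomorphic on $|w|>R$. On the two half-planes it equals
$$\dot F_\pm F_\pm^{-1}-\Ad_{F_\pm}(a+\La/w).$$

Equation \eqref{eq: jump} continues each of $F_\pm$ to the region
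$|\im w|\le1$, $|\re w|>R$, where it still tends to $1$. Cauchy's inequality on
discs of radius $1$ then gives $\dot F_\pm\to0$ in the closed half-planes. So
$\dot\Phi\,\Phi^{-1}\to-a$ as $w\to\infty$, and its singularity at infinity is
removable. In other words $\Phi$ solves an equation of the form \eqref{eq: ode}.

For this equation, the functions $F_+E_\La$, $F_-E_\La$, $F_+E_\La$ on
$\Sigma_0$, $\Sigma_1$, $\Sigma_2$ satisfy Definition \ref{def: can}. They are
thus $\Phi_\theta$, $\Phi_{\theta-\pi}$, $\Phi_{\theta-2\pi}$, and the exponent
is $\La$. The definition of $\Phi$ now reads
$\Phi_\theta S_-=\Phi_{\theta-\pi}=\Phi_{\theta-2\pi}S_+^{-1}$, so the Stokes
multipliers are $S_+$ and $S_-$.
\end{proof}

\end{document}
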